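\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{step}{Step}
\newtheorem{case}{Case}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title{The Picard rank of semi-Fano $3$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $Y$ be a complex Fano $3$-fold with Gorenstein canonical singularities. The Picard group of $Y$ misses two kinds of divisors: Weil divisors that are not $\Q$-Cartier, and crepant divisors over $Y$. The former are counted by the \emph{defect} $\sigma(Y)=\rk\Cl Y-\rk\Pic Y$. Both kinds become Cartier on a $\Q$-factorial terminalisation $X\to Y$, whose Picard rank is
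\[
\rho(X)=\rk\Pic Y+\sigma(Y)+\#\{\text{crepant divisors over }Y\}.
\]

If $Y$ is non-singular, this number is at most $10$ \cite{MM}. Kaloghiros proved that it is at most $16$ if $Y$ is a terminal quartic, with equality for the Burkhardt quartic \cite{Kal07}. She also gave bounds for other terminal Fano $3$-folds of Picard rank $1$ that contain no plane; see also \cite{Kal11}. She conjectured that a terminal double sextic has defect at most $18$, and asked what happens for compound Du Val (cDV) and canonical singularities, where her use of the Minimal Model Program breaks down. Other known bounds assume that the pseudo-index exceeds $1$ \cite{CJR}, or that $Y$ is $\Q$-factorial with isolated singularities \cite{DN}.

The $3$-fold $Y$ has cDV singularities, not necessarily isolated, exactly when $X\to Y$ contracts no divisor to a point. If moreover $X$ is non-singular, it is called \emph{semi-Fano}. Corti, Haskins, Nordstr\"om and Pacini introduced this class as a source of building blocks for $G_2$-manifolds \cite{CHNP}. It contains hundreds of thousands of deformation families and has not been classified. The Picard lattice of a semi-Fano $3$-fold embeds in that of a K$3$ surface, so that its rank is at most $20$. I know of no better general bound in the literature. The first main result gives the exact maximum.

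\begin{thm}[Main Theorem 1]\label{thm:main1}
Let $Y$ be a Fano $3$-fold with cDV singularities and let $X$ be a $\Q$-factorial terminalisation of $Y$. Then $\rho(X)\le 18$. Equality holds for the double sextic
\[
\{w^2=(xz^2+yt^2)^2+x^3y^3\}\subset\PS(1,1,1,1,3).
\]
The largest Picard rank of a semi-Fano $3$-fold is $18$.
\end{thm}

Nothing is assumed about the degree or the Picard rank of $Y$, or about the surfaces that it contains. The second main result allows arbitrary Gorenstein canonical singularities.

\begin{thm}[Main Theorem 2]\label{thm:main2}
Let $Y$ be a Fano $3$-fold with Gorenstein canonical singularities such that $|-K_Y|$ is basepoint free. Let $c(Y)$ be the number of crepant divisors whose centre on $Y$ is a curve. Then
\[
\rk\Cl Y+c(Y)\le 19,
\]
with equality for the quartic $\{x_0x_1x_2x_3=x_4^4\}\subset\PS^4$.
\end{thm}

In particular, Kaloghiros's conjecture on double sextics is true, even for canonical singularities. For cDV singularities the defect is at most $17$.

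\subsection{Outline of the paper}

The proofs do not run a Minimal Model Program on $X$. I study instead how the anticanonical K$3$ surfaces of $Y$ vary and degenerate. Comparing $\Pic X$ with the moduli of these surfaces is an idea of Beauville \cite{Bea04}, extended to semi-Fano $3$-folds in \cite{CHNP}. Here $Y$ is fixed. The difficulty is that it may have many automorphisms and a very degenerate dual variety, so that a count of parameters gives no lower bound on the variation.

Section~\ref{sec:hodge} reduces Theorem~\ref{thm:main1} to finding enough vanishing cycles. Section~\ref{sec:sextic} treats double sextics and contains the extremal example. Theorem~\ref{thm:main2} is proved in Section~\ref{sec:canonical}. In Section~\ref{sec:embedded}, I bound $\rho(X)$ when $-K_Y$ is very ample, by projecting from a singular point or by degenerating along a singular line. Section~\ref{sec:elliptic} deals with the remaining $3$-folds.

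I do not classify the cases of equality, and I do not treat non-Gorenstein singularities. For terminal quartics, the bound of \cite{Kal07} is stronger than the general one proved here.

\section{Hodge theory of anticanonical surfaces}\label{sec:hodge}

In this section I attach to $X$ a quadratic space $T$ of dimension $22-\rho(X)$, and give two ways of producing classes in it.

\subsection{Definitions and basic results}

A Fano $3$-fold $Y$ always has Gorenstein canonical singularities; it is rationally connected \cite{Zha}. Write $H=-K_Y$ and $H^3=2g-2$. Pull-backs of $H$ are also denoted by $H$. A $\Q$-factorial terminalisation $\pi\colon X\to Y$ is factorial \cite{Kaw} and has isolated singularities. Its Picard rank $\rho$ depends only on $Y$. A point of $Y$ is non-singular or cDV if and only if it is not the centre of a crepant divisor \cite[Section 5.3]{KM}.

A general member $\overline S\in|H|$ is a K$3$ surface with Du Val singularities \cite{Rei}. Its minimal resolution $S$ maps to $X$. One of the following holds (see \cite{SD}, \cite[Section 2]{Pro} and \cite{JR}).
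\begin{enumerate}
\item $H$ is very ample.
\item $Y$ is \emph{hyperelliptic}: $|H|$ is free and defines a double cover of a $3$-fold $V\subset\PS^{g+1}$ of degree $g-1$. Then $V$ is $\PS^3$, a non-singular quadric, the cone over the Veronese surface, or a possibly singular rational normal scroll. If $V=\PS^3$, $Y$ is a \emph{double sextic}.
\item $Y$ is \emph{monogonal}: on $S$ one has $|H|=\Gamma+|gf|$, where $|f|$ is an elliptic pencil with section $\Gamma$. The image $\Sigma$ of $Y$ is a non-singular quadric surface, a cubic scroll, or the cone over a rational normal curve of degree $g$.
\end{enumerate}

I use the following Lefschetz theorem.

\begin{thm}[\cite{RS}]\label{thm:RS}
Let $Z$ be a normal projective $3$-fold and $D$ a general member of a basepoint free ample linear system. Then $\Cl Z\to\Cl D$ is injective.
\end{thm}

\begin{lem}\label{lem:inj}
If $Y$ has cDV singularities, then $\Pic(X)_\Q\to H^2(S,\Q)$ is injective.
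\end{lem}

\begin{proof}
A divisor $D$ in the kernel satisfies $D\cdot H^2=D^2\cdot H=0$. Let $S'\subset X$ be a general member of $|mH|$, with $m\gg0$. By the Hodge index theorem $D|_{S'}$ is numerically trivial. It is then torsion, as $H^1(\OO_{S'})=0$. By Theorem~\ref{thm:RS}, a multiple of $D$ is linearly equivalent to a combination of $\pi$-exceptional divisors. Each of these dominates a curve of $Y$, so they cut out numerically independent exceptional curves on $S'$. The combination is therefore zero.
\end{proof}

For $Y$ with cDV singularities, let $T\subset H^2(S,\Q)=H_2(S,\Q)$ be the orthogonal complement of $\Pic X$. It has signature $(2,20-\rho)$, and contains every cycle of $S$ that is homologous to zero in $X$. Hence:

\begin{cor}\label{cor:crit}
If $T$ contains a negative semi-definite plane, then $\rho\le18$.
\end{cor}

For any Fano $3$-fold $Y$, let $r$ be the Picard rank of $S$ for very general $\overline S$. The period map of the surfaces $S$ has rank at most $20-r$. Let $n$ be the total Milnor number of $\overline S$, that is, the number of curves contracted by $S\to\overline S$. If $|H|$ is free, Theorem~\ref{thm:RS} gives
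\begin{equation}\label{eq:r}
r\ \ge\ \rk\Cl Y+n\ \ge\ \rk\Cl Y+c(Y).
\end{equation}
The right hand side equals $\rho$ if $Y$ has cDV singularities.

\subsection{Vanishing cycles}

In this subsection $Y$ has cDV singularities. The first lemma is a local version of a familiar feature of semistable degenerations. It puts no condition on the singularities of $S_0$ away from $C$.

\begin{lem}\label{lem:neck}
Let $S_0\in|-K_X|$ and let $\Omega$ be a rational $3$-form with divisor $-S_0$. Let $C$ be a connected non-singular quasi-projective curve in the non-singular locus of $X$, not contained in the base locus of $|-K_X|$. Assume that along $C$ the surface $S_0$ is the transverse union of two non-singular surfaces, and let $\omega$ be the double residue of $\Omega$ on $C$. If the periods of $\omega$ span a $\Q$-vector space of dimension $k$, then $T$ contains an isotropic subspace of dimension $k$.
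\end{lem}

\begin{proof}
Let $s_0$ be the equation of $S_0$, let $s_1$ be a general section of $-K_X$, and set $S_\epsilon=\{s_0=\epsilon s_1\}$. Removing the zeros of $s_1$ from $C$ does not change the group of periods. For small $\epsilon\ne0$, the surface $S_\epsilon$ contains a bundle of annuli $\{uv=\epsilon\}$ over a compact deformation retract of $C$. Over a loop $\gamma$, the core circles of the annuli form a torus $\tau(\gamma)$, which is homologous to zero in $X$. Two such tori become disjoint if one uses circles of different radii. They therefore span an isotropic subspace of $T$.

Let $\sigma_\epsilon$ be the residue on $S_\epsilon$ of $s_0\Omega/(s_0-\epsilon s_1)$. It is holomorphic on the minimal resolution, and
\[
\lim_{\epsilon\to0}\int_{\tau(\gamma)}\sigma_\epsilon=\pm2\pi i\int_\gamma\omega .
\]
A rational relation between the tori thus implies the same relation between the periods of $\omega$.
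\end{proof}

In particular, $\rho\le18$ if $\omega$ extends to a non-zero holomorphic form on a projective curve of genus $1$.

\begin{lem}\label{lem:fibres}
Let $U\subset X$ be Zariski open and let $U\to\PS^1$ be a dominant morphism with fibres $F_t$. Assume that, for general $t_1$ and $t_2$, some $S_0\in|-K_X|$ contains $F_{t_1}\cup F_{t_2}$ and is non-singular along it. If the intersection form on $H_2(F_t,\Q)$ is negative definite on some plane for general $t$, then $\rho\le18$.
\end{lem}

\begin{proof}
The morphism is a topological fibre bundle over a Zariski open subset of $\PS^1$. Transport along a path gives an isometry $\alpha\mapsto\alpha'$ from $H_2(F_{t_1})$ to $H_2(F_{t_2})$, and $\alpha-\alpha'$ is homologous to zero in $X$. Compact cycles in the non-singular locus of $S_0$ move to nearby members of $|-K_X|$, and keep their intersection numbers. So $\alpha-\alpha'$ defines a class in $T$, of square $2\alpha^2$. Apply Corollary~\ref{cor:crit}.
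\end{proof}

\section{Double sextics}\label{sec:sextic}

I show that a sextic surface whose plane sections vary little has a large symmetry group, and that such a group forces a non-cDV point on the double cover. The use of logarithmic vector fields and of the Grauert--M\"ulich argument to study the variation of linear sections follows Patel, Riedl and Tseng \cite{PRT}.

\subsection{A bound on the Picard rank}

\begin{pro}\label{pro:sextic}
Let $B=\{f=0\}\subset\PS^3$ be a sextic that is not a cone, and whose general plane section has only simple singularities. Let $m$ be the number of moduli of its plane sections up to projective equivalence. Then $m\ge1$. If $m=1$, the Lie algebra $\mathfrak g\subset\mathfrak{gl}_4$ of linear vector fields that annihilate $f$ has dimension at least $2$.
\end{pro}

\begin{proof}
Let $\TT$ be the kernel of the map $\OO(1)^{4}\to\OO(6)$ given by the partial derivatives of $f$. It is reflexive of rank $3$ and degree $-2$, and $H^0(\TT)=\mathfrak g$.

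Let $\Pi=\{t=0\}$ be a general plane. The bundle $\TT|_\Pi$ is the kernel of $\OO_\Pi(1)^4\to\OO_\Pi(6)$. Let $\TT'$ be the kernel of the map $\TT|_\Pi\to\OO_\Pi(1)$ that takes the coefficient of $\partial_t$. It has rank $2$ and degree $-3$. A non-zero section of $\TT'$ would generate an infinite group of automorphisms of the plane curve $B\cap\Pi$, hence of a polarised K$3$ surface. So $H^0(\TT')=0$.

Moving $\Pi$ to $\{t=\epsilon l\}$ changes $f|_\Pi$ by $\epsilon\, l\,\partial_tf$ to first order. If this direction is tangent to a family of projectively equivalent sections, then $l\,\partial_tf$ lies in the Jacobian ideal of $f|_\Pi$. Hence
\[
h^0(\TT|_\Pi)\ge3-m .
\]

Assume that $m\le1$. Let $F\subset\TT|_\Pi$ be the part of the Harder--Narasimhan filtration with slopes $\ge0$. It contains all global sections. The quotient $Q$ has rank $1$ or $2$, degree at most $-2$ and negative slopes, so all its slopes are at most $-1$.

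As $\Pi$ varies, the sheaves $F$ define a subsheaf of the pull-back of $\TT$ to the incidence variety of points and planes. The relative tangent bundle of this variety over $\PS^3$ restricts on $\Pi$ to $\Omega^1_\Pi(1)$, which is stable of slope $-1/2$. Comparing slopes gives $\operatorname{Hom}(F\otimes\Omega^1_\Pi(1),Q)=0$. The subsheaf is therefore constant along the general fibre over $\PS^3$, and descends, as in the proof of the Grauert--M\"ulich theorem \cite[II.2.1]{OSS}. Thus $F=\mathcal F|_\Pi$ for a saturated, hence reflexive, subsheaf $\mathcal F\subset\TT$.

If $F$ has rank $1$, then $\mathcal F=\OO(k)$, with $k\ge1$ because $h^0(F)\ge2$. A constant vector field then annihilates $f$, and $B$ is a cone. So $F$ has rank $2$. It is not contained in $\TT'$, for degree reasons. Hence $F\cap\TT'$ is a line bundle of degree at least $\deg F-1$. It has no sections, so $\deg F=0$ and $F$ is semistable. Two independent sections of $F$ cannot lie in a subsheaf of rank $1$. Their determinant is thus a non-zero constant, and $F\simeq\OO_\Pi^2$. In particular $h^0(\TT|_\Pi)=2$ and $m=1$.

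Finally, $H^1(\mathcal F(k))=0$ for $k\ll0$ and $H^1(F(k))=0$ for all $k$. It follows that $H^1(\mathcal F(-1))=0$, so both sections of $F$ lift to $\mathfrak g$.
\end{proof}

\begin{lem}\label{lem:aut}
If $Y=\{w^2=f\}$ has cDV singularities, then $\dim\mathfrak g\le1$.
\end{lem}

\begin{proof}
Let $p\in\PS^3$ have maximal ideal $\mathfrak m$. By the classification of Du Val singularities, $Y$ is not cDV over $p$ in either of these situations:
\begin{enumerate}
\item[(a)] $f\in\mathfrak m^4$;
\item[(b)] $f\in(y,\mathfrak m^2)^3$ for a local coordinate $y$.
\end{enumerate}

Assume first that $\mathfrak g$ contains a nilpotent element $e\neq0$. Complete $e$ to an $\mathfrak{sl}_2$-triple in $\mathfrak{gl}_4$, and choose coordinates that are weight vectors. The form $f$ is a sum of highest weight vectors, so its monomials have non-negative weight. Let $x$ be a coordinate of lowest weight, and $p$ the point where the other coordinates vanish. There are four Jordan types.
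\begin{itemize}
\item Type $(4)$. The weights are $-3,-1,1,3$. Binary cubics have no invariant of degree $6$, so all monomials of $f$ have positive weight. None is divisible by $x^3$, and (a) holds.
\item Type $(3,1)$. The coordinates $x,y,z,t$ have weights $-2,2,0,0$. A monomial $x^iy^jz^kt^l$ of $f$ has $j\ge i$, so $2j+k+l\ge6$, and (b) holds.
\item Type $(2,2)$. Here $e=y\partial_x+z\partial_t$, whose invariants are generated by $y$, $z$ and $q=xz-yt$. So $f=\sum q^if_{6-2i}(y,z)$ with $\deg f_j=j$, and (b) holds for the local coordinate $q$.
\item Type $(2,1,1)$. Then $f$ does not involve $x$, and (a) holds.
\end{itemize}

The connected stabiliser of $f$ is therefore a torus. Assume that its rank is at least $2$. Choose coordinates $x_i$ on which it acts by characters $\chi_i$, and let $P$ be the convex hull of the $\chi_i$. As (a) fails at the coordinate points, $f$ has for each $i$ a monomial divisible by $x_i^3$. This monomial is invariant, so $-\chi_i\in P$. Thus $P=-P$. Since $P$ has dimension at least $2$ and at most four vertices, it is a parallelogram centred at $0$. After renaming the coordinates, $f$ is a cubic form in $xy$ and $zt$. Then (b) holds at $(1:0:0:0)$.
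\end{proof}

\begin{cor}\label{cor:sextic}
A double sextic with cDV singularities has $\rho\le18$.
\end{cor}

\begin{proof}
The branch surface has no point of multiplicity $6$, so it is not a cone. Proposition~\ref{pro:sextic} and Lemma~\ref{lem:aut} give $m\ge2$. By the local Torelli theorem, the plane sections are projectively equivalent along the fibres of the period map. Hence $m\le20-r$, and $\rho\le r\le18$.
\end{proof}

\subsection{An extremal double sextic}

\begin{exa}\label{exa:18}
Let $s=xz^2+yt^2$ and $Y=\{w^2=s^2+x^3y^3\}$. The derivatives with respect to $z$ and $t$ show that $\Sing Y=\{w=s=xy=0\}$. This consists of three lines, lying over
\[
\ell_0=\{x=y=0\},\qquad\ell_1=\{x=t=0\},\qquad\ell_2=\{y=z=0\}.
\]
At a singular point where $ds\ne0$, the equation has quadratic part $w^2-s^2$ of rank $2$, and the point is of type $cA$. The other singular points lie over $(1:0:0:0)$ and $(0:1:0:0)$. At the first, the section $\{t=0\}$ is the $E_6$ singularity $w^2=z^4+y^3$. The second is symmetric. So $Y$ has cDV singularities.

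On $\{s=0\}$, the function $xy=-(yt/z)^2$ vanishes to order $2$ along each $\ell_i$. The transverse singularity along each line is thus $A_5$. The two ends of its exceptional chain correspond to the factors $w\pm s$, which are not exchanged by monodromy. Hence $c(Y)=15$.

I claim that $\rk\Cl Y\ge3$. The preimages of $\{x=0\}$ and of $\{s=0\}$ both split. Choose the components
\[
D_1=\{x=0,\ w=s\},\qquad D_2=\overline{\{s=0,\ w=\sqrt{-1}\,(yt/z)^3\}} .
\]
The surface $\overline S$ has three $A_5$ points $P_0,P_1,P_2$, over $\ell_0,\ell_1,\ell_2$. Let $C_i=D_i\cap\overline S$. The curve $C_1$ lies over a line. The curve $C_2$ lies over a nodal cubic, and $w$ separates the two branches at the node. So both have $(-2)$-curves as strict transforms on $S$.

The function $w$ vanishes on $C_1$ to order $1$ at $P_0$ and to order $2$ at $P_1$. On $C_2$ it vanishes to order $3$ at each $P_j$. Thus $C_1$ meets an end of the chain over $P_0$ and a curve next to an end over $P_1$, while $C_2$ meets the three middle curves. The line and the cubic meet only under $P_0$ and $P_1$. The inverse Cartan matrix of $A_5$ has entries $k(6-l)/6$ for $k\le l$. On $\overline S$ this gives
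\[
C_1^2=-2+\tfrac56+\tfrac43=\tfrac16,\qquad C_2^2=-2+3\cdot\tfrac32=\tfrac52,\qquad C_1\cdot C_2=\tfrac12+1=\tfrac32 .
\]
Also $H^2=2$, $H\cdot C_1=1$ and $H\cdot C_2=3$. The Gram determinant of $H,C_1,C_2$ is $4/3$, which proves the claim. So $\rho\ge18$, and equality holds by Corollary~\ref{cor:sextic}.
\end{exa}

\section{A bound for canonical Fano $3$-folds}\label{sec:canonical}

This section shows that the periods of the surfaces $S$ are never constant when $|H|$ is free. The corresponding question for non-singular hypersurfaces was studied in \cite{Bea90}. I state the result in a form that can be applied to projections of $Y$.

\begin{thm}\label{thm:vary}
Let $Z$ be a normal, rationally connected, projective $3$-fold, and $\phi\colon Z\to\PS^{g+1}$ a finite morphism whose image $V$ spans $\PS^{g+1}$. Assume that $H=\phi^*\OO(1)$ has $H^3=2g-2$, and that the preimage $\overline S$ of a general hyperplane is a K$3$ surface with Du Val singularities. Then the period map of the minimal resolutions $S$ is not locally constant. In particular, a very general $S$ has Picard rank at most $19$.
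\end{thm}

\begin{proof}
Assume that the period map is locally constant, and that $g\ge2$ is minimal among counterexamples. Adjunction and Theorem~\ref{thm:RS} give $K_Z\sim-H$. The $3$-fold $Z$ is non-singular or cDV along the ample divisor $\overline S$, so it is canonical outside a finite set. The hyperplanes cut out a complete linear system on $S$. By \cite{SD}, either $\phi$ is birational onto $V$, or it has degree $2$ and $\deg V=g-1$. Note that $Z$ is not birational to $S\times\PS^1$, because it is rationally connected.

\setcounter{step}{0}
\begin{step}
\emph{No preimage $S_0$ of a hyperplane has a node at a non-singular point of $Z$.}
\end{step}
Otherwise, take a general pencil $S_\epsilon$ through $S_0$. Let $\delta$ be the vanishing cycle of the node, and define $\sigma_\epsilon$ as in Lemma~\ref{lem:neck}. As $\epsilon\to0$, the period $\int_\delta\sigma_\epsilon$ tends to $0$, while $\int\sigma_\epsilon\wedge\overline{\sigma}_\epsilon$ stays bounded away from $0$. By assumption, the ratio $|\int_\delta\sigma_\epsilon|^2/\int\sigma_\epsilon\wedge\overline\sigma_\epsilon$ is locally constant. It is therefore zero, and $\delta$ is algebraic. Since $\delta^2=-2$ and $H\cdot\delta=0$, Riemann--Roch shows that $\delta$ is a combination of curves contracted by $S\to\overline S$. But the vanishing sphere is disjoint from these curves, so $\delta^2=0$, a contradiction.

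\begin{step}
\emph{The map $\phi$ is not birational onto $V$.}
\end{step}
If it is, Step 1 shows that the dual variety of $V$ is not a hypersurface. By projective duality, $V$ is covered by lines. These lift to a covering family of rational curves $C\subset Z$ with $-K_Z\cdot C=1$. If the general $C$ avoids the non-canonical points, its strict transform on a resolution has anticanonical degree at most $1$. This is impossible for a covering family of rational curves. So all the lines of the family pass through one point. Then $V$ is a cone, and $Z$ is birational to $S\times\PS^1$, a contradiction.

\smallskip
Let $B\subset V$ be the branch divisor of the double cover $\phi$. If $V=\PS^3$, then $B$ is a sextic with $m=0$. It is a cone by Proposition~\ref{pro:sextic}, and again $Z$ is birational to $S\times\PS^1$. So $g\ge3$.

\begin{step}
\emph{Every curve along which $B$ is singular lies in $\Sing V$.}
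\end{step}
Otherwise, let $q$ be a general point of such a curve. Projection from $q$ maps $V$ birationally onto a $3$-fold $V'\subset\PS^g$ of degree $g-2$. Let $Z'$ be the normalisation of $V'$ in $\C(Z)$. As $q$ is general, a general hyperplane $L$ through $q$ is a general hyperplane. The corresponding $\overline S$ has a Du Val point over the singular point $q$ of its branch curve. The map $S\to V\cap L$ therefore lifts to the blow-up of $q$. So $S$ maps birationally onto the general hyperplane section of $Z'$, which is then a K$3$ surface with Du Val singularities. Thus $Z'$ is a counterexample of genus $g-1$.

\begin{step}
\emph{Both $V$ and $B$ are cones, with a common vertex.}
\end{step}
By Step 1, no component of $B$ has a hypersurface as its dual variety. Each component is therefore a plane, a cone, or the tangent surface of a non-planar curve. A tangent surface is singular along that curve, and $\Sing V$ is linear of dimension at most $1$. Step 3 excludes this case. So every component of $B$ is a cone, possibly a plane.

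If $V$ is a non-singular quadric, then $B$ has degree $8$ and its components are hyperplane sections. Two of them meet along a curve, contrary to Step 3. If $V$ is the Veronese cone, every line on $V$ passes through the vertex, and the claim is clear.

Let $V$ be a scroll. The ruling lines of a general hyperplane section lift to moving curves on a K$3$ surface, so each contains at least four branch points. At most one of these is in $\Sing V$. Hence $B$ has a \emph{horizontal} component, that is, one that is not a ruling plane. The lines of $V$ through a non-singular point fill the ruling plane of that point and at most one further line or plane. Such a further plane occurs only if $V$ is singular, and it contains the vertex. So every horizontal component is a cone with vertex in $\Sing V$.

If two horizontal components have different vertices, then $\Sing V$ is a line. In a general ruling plane, they cut out lines through different points of $\Sing V$. These lines meet outside $\Sing V$, and Step 3 is contradicted. So the horizontal components have a common vertex. It lies on every ruling plane, and the claim follows.

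\smallskip
Away from the common vertex, $V$ is an affine line bundle over its hyperplane section, and $\phi$ is unramified over the general fibre. So $Z$ is birational to $S\times\PS^1$. This contradiction ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Theorem~\ref{thm:vary} gives $r\le19$, and the bound follows from \eqref{eq:r}. The quartic $\{x_0x_1x_2x_3=x_4^4\}$ is toric and Gorenstein, hence canonical. It has transverse $A_3$ singularities along six lines, with three crepant divisors over each, so $c(Y)=18$.
\end{proof}

\section{Anticanonically embedded Fano $3$-folds}\label{sec:embedded}

Throughout this section, $Y\subset\PS^{g+1}$ has cDV singularities and is embedded by $|H|$. I prove:

\begin{pro}\label{pro:embedded}
If $-K_Y$ is very ample, then $\rho\le18$.
\end{pro}

Assume that $\rho\ge19$. By \eqref{eq:r} and Theorem~\ref{thm:vary}, $\rho=r=19$ and $n=c(Y)$. In particular $\dim T=3$. A singular curve of degree at least $2$ would give $n>c(Y)$, so every curve in $\Sing Y$ is a line.

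\subsection{Projection from a singular point}

\begin{lem}\label{lem:product}
Near each of its singular points, $Y$ is analytically the product of a Du Val singularity and a disc.
\end{lem}

\begin{proof}
Let $p\in\Sing Y$. A very general hyperplane section $\overline S_p$ through $p$ has Du Val singularities. Let $n_p$ be their total Milnor number, and $S_p$ the minimal resolution.

The $3$-fold $Y$ is not a cone, so projection from $p$ is generically finite. Let $Z$ be the normalisation of its image in $\C(Y)$. On $S_p$, the maximal ideal of $p$ generates the ideal of the fundamental cycle $E_p$. The projection therefore restricts to a morphism on $S_p$, given by the class $H-E_p$ of square $2g-4$. So Theorem~\ref{thm:vary} applies to $Z$, and $\rk\Pic S_p\le19$.

Take a very general pencil of hyperplane sections through $\overline S_p$. After a base change, it has a simultaneous resolution near $\overline S_p$. This identifies $H^2(S)$ with $H^2(S_p)$ in such a way that $\Pic S\subset\Pic S_p$. As $r=19$, the two groups coincide. The $n_p$ exceptional curves of $S_p$ thus define algebraic $(-2)$-classes on $S$ orthogonal to $H$. These lie in the span of the $n$ exceptional curves of $S$, so $n_p\le n$.

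The pencil presents a neighbourhood of $p$ in $Y$ as the total space of a one-parameter deformation of $(\overline S_p,p)$. Milnor numbers are upper semicontinuous and $n_p\le n$, so the total Milnor number is constant in this deformation. In the miniversal deformation of a Du Val singularity, only the central fibre has the full Milnor number. The deformation is therefore trivial.
\end{proof}

\subsection{Degeneration along a singular line}

The $3$-fold $Y$ is singular, since otherwise $\rho\le10$ \cite{MM}. By Lemma~\ref{lem:product}, $\Sing Y$ is a disjoint union of lines, and I take for $X$ the simultaneous minimal resolution along them.

Fix such a line $\ell$. As it is simply connected, the divisors $E_i$ over it are $\PS^1$-bundles indexed by the vertices of a Dynkin diagram. Adjacent divisors meet along a section $\sigma=E_i\cap E_j$. Since $-K_X\cdot\sigma=1$, adjunction gives
\begin{equation}\label{eq:section}
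(E_i+E_j)\cdot\sigma=-1 .
\end{equation}
The ideal of $\ell$ generates $\OO_X(-E)$, where $E=\sum m_iE_i$ is the fundamental cycle. A general hyperplane through $\ell$ pulls back to
\[
S_0=G+E\in|-K_X|,
\]
where $G$ is general in a free linear system. The support of $S_0$ has simple normal crossings. The next two lemmas complete the proof of Proposition~\ref{pro:embedded}.

\begin{lem}
The line $\ell$ is not of type $A$.
\end{lem}

\begin{proof}
No member of a general pencil of hyperplanes contains a singular line of $Y$. On $X$, the members of the pencil are therefore non-singular or nodal, and all local monodromies are finite. The period map extends to a holomorphic map $\PS^1\to O(T_\Z)\backslash\mathbb D$, where $T_\Z=T\cap H^2(S,\Z)$ and $\mathbb D$ is the one-dimensional period domain of $T$. This map is not constant, by Theorem~\ref{thm:vary}. So the target has no cusp, which means that $T$ has no non-zero isotropic vector.

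If $\ell$ has type $A_1$, then $G\cap E_1\in|-K_{E_1}|$ is a non-singular curve of genus $1$, and the double residue on it is holomorphic and non-zero. If $\ell$ has type $A_k$ with $k\ge2$, then \eqref{eq:section} gives $G\cdot\sigma=2$ for $\sigma=E_1\cap E_2$. The double residue on $\sigma\smallsetminus G$ has simple poles at the two missing points. In both cases there is a non-zero period, and Lemma~\ref{lem:neck} yields a non-zero isotropic vector.
\end{proof}

\begin{lem}
The line $\ell$ is not of type $D$ or $E$.
\end{lem}

\begin{proof}
Let $S_1\in|-K_X|$ be general. It meets each $E_i$ in one fibre. Let $E_i^\circ$ be the complement in $E_i$ of $S_1$ and of the other components of $S_0$. Let $h$ be the monodromy on $H^2(S)$, around $S_0$, of the pencil spanned by $S_0$ and $S_1$. By A'Campo's formula \cite{AC}, a root of unity $\lambda\ne1$ is an eigenvalue of $h$ with multiplicity
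\begin{equation}\label{eq:acampo}
\sum_{i\,:\,\lambda^{m_i}=1}\chi(E_i^\circ).
\end{equation}
The base points of the pencil do not contribute: there the local Milnor fibre $\{x^ay^b=\epsilon z\}$ is contractible. Since $h$ fixes $\Pic X$, it has at most $\dim T=3$ eigenvalues different from $1$, counted with multiplicity.

Let $E_c$ correspond to the trivalent vertex. It contains three disjoint sections $\sigma=E_c\cap E_j$. So $E_c\simeq\PS^1\times\PS^1$ and $E_j\cdot\sigma=0$. By \eqref{eq:section}, $E_c\cdot\sigma=-1$ and $G\cdot\sigma=m_c+1$. Except in type $D_4$, $G$ has degree $0$ on the fibres of $E_c$, so it cuts out $m_c+1$ fibres. Then
\[
\chi(E_c^\circ)=(2-3)\bigl(2-(m_c+2)\bigr)=m_c .
\]

In types $E_6,E_7,E_8$, the number $m_c=3,4,6$ is larger than every other $m_i$. By \eqref{eq:acampo}, each of the two primitive $m_c$-th roots of unity has multiplicity $m_c$. This is a contradiction.

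In type $D_k$, the divisors of multiplicity $2$ form a chain $E_2,\dots,E_{k-2}=E_c$. The divisor $G$ cuts out a section on $E_2$ and fibres on all other $E_i$. If $k=4$, this section crosses the three sections $E_c\cap E_j$ in nine points, and
\[
\chi(E_c^\circ)=(2-3)-(1-9)=7 .
\]
If $k\ge5$, then $\chi(E_c^\circ)=2$, and $\chi(E_i^\circ)=0$ for the inner members of the chain, which are $\C^*$-bundles. The divisor $G$ has the same degree $3$ on all sections of $E_3,\dots,E_c$. So $G\cap E_2$ crosses the two neighbours of $E_2$ in $\nu\ge3$ points, and
\[
\chi(E_2^\circ)=(2-2)-(1-\nu)\ge2 .
\]
In every case the eigenvalue $-1$ has multiplicity at least $4$, again a contradiction.
\end{proof}

\section{Hyperelliptic and monogonal Fano $3$-folds}\label{sec:elliptic}

In the remaining cases, I exhibit a degenerate anticanonical surface with enough vanishing cycles. The $3$-fold $Y$ has cDV singularities throughout.

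\subsection{Hyperelliptic $3$-folds}

\begin{pro}\label{pro:hyper}
If $Y$ is hyperelliptic and $g\ge3$, then $\rho\le18$.
\end{pro}

\begin{proof}
\setcounter{case}{0}
\begin{case}
\emph{$V$ is a non-singular quadric.}
\end{case}
A general tangent hyperplane pulls back to a surface with two nodes at non-singular points of $Y$. Their vanishing cycles span a negative definite plane in $T$.

\begin{case}
\emph{$V$ is the Veronese cone $\PS(1,1,1,2)$.}
\end{case}
By the Hurwitz formula, $Y=\{w^2=f_6(x_0,x_1,x_2,y)\}\subset\PS(1,1,1,2,3)$. The monomial $y^3$ appears in $f_6$. Otherwise, a punctured neighbourhood of $(0:0:0:1:0)$ in $Y$ would have a connected \'etale double cover, whereas the link of a $3$-fold hypersurface singularity is simply connected \cite{Mil}. So two general members of $|\OO_Y(1)|$ meet transversally along a non-singular curve of genus $1$ in the non-singular locus of $Y$. Their sum is anticanonical, and Lemma~\ref{lem:neck} applies with $k=2$.

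\smallskip
In the other cases, $V$ is the image of
\[
\widetilde V=\PS(\OO(a)\oplus\OO(b)\oplus\OO(c))\to\PS^1,\qquad a\ge b\ge c\ge0,\quad e=a+b+c\ge2 .
\]
Let $F$ be a general fibre. Let $\widetilde Y$ be the normalisation of $\widetilde V$ in $\C(Y)$, with branch divisor $\widetilde B$.

I claim that $\widetilde Y\to Y$ is crepant, so that $\widetilde B\sim4H-(2e-4)F$. This is clear unless $\widetilde V\to V$ contracts a divisor $D$, in which case $K_{\widetilde V}+\frac12\widetilde B+H\sim_\Q kD$ for some $k$. A general line of $F$ lifts to a moving curve of degree $2$ on $S$. By the Hodge index theorem, this curve has square $0$, hence genus $1$. So $\widetilde B$ has degree $4$ on the line, and $k=0$.

A curve of singular points of $\widetilde Y$ is the centre of a crepant divisor. Since $Y$ has cDV singularities,
\begin{equation}\label{eq:cdv}
\widetilde B\text{ is not singular along any curve contracted by }\widetilde V\to V .
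\end{equation}

\begin{case}
\emph{$b\ge1$.}
\end{case}
If $c\geq1$, the system $|H-F|$ cuts out all the lines of $F$. If $c=0$, it cuts out the lines through the point where $F$ meets the contracted curve. By \eqref{eq:cdv}, the quartic $\widetilde B\cap F$ has multiplicity at most $1$ at this point. In either case, for general $R\in|H-F|$, the line $R\cap F$ meets $\widetilde B$ transversally in four points. The pull-back of $F+R$ to $\widetilde Y$ is anticanonical, and has normal crossings along the non-singular curve of genus $1$ over this line. The double residue there is holomorphic and non-zero. As $X$ and $\widetilde Y$ agree near a general point of the curve, Lemma~\ref{lem:neck} applies with $k=2$.

\begin{case}
\emph{$b=c=0$.}
\end{case}
Here $\Sing V$ is a line, and $D\sim H-eF$ is isomorphic to $\PS^1\times\PS^1$. One ruling of $D$ consists of the lines $l=D\cap F$. The other consists of contracted curves $\gamma$, with $\widetilde B\cdot\gamma=4-2e$ and $D\cdot\gamma=-e$.

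If $D\not\subset\widetilde B$, then $e=2$ and $\widetilde B\cap D$ is a union of curves $\gamma$. By \eqref{eq:cdv}, the quartic $\widetilde B\cap F$ is non-singular at its points on $l$.

If $\widetilde B=D+B'$, then $B'\cdot l=3$ and $B'\cdot\gamma=4-e\le2$. By \eqref{eq:cdv}, $B'$ contains no curve $\gamma$, so each component of $B'|_D$ has positive degree on $\gamma$. If $B'|_D$ were not reduced, it would be twice an irreducible curve, contrary to $B'\cdot l=3$. So $\widetilde B\cap F$ consists of $l$ and of a cubic transverse to $l$.

Let $\widetilde F$ be the minimal resolution of the preimage of $F$ in $\widetilde Y$. It is a weak del Pezzo surface of degree $2$, with $b_2=8$. In both cases, the preimage of $l$ in $\widetilde F$ has at most four components and supports a nef and big divisor. The orthogonal complement of these components is thus negative definite of rank at least $4$. It is spanned by cycles in the complement $F^\circ$ of the preimage of $l$.

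Let $U\subset X$ be the preimage of $V\smallsetminus\Sing V$. The surfaces $F^\circ$ are the general fibres of $U\to\PS^1$. Any $e\ge2$ distinct ruling planes form a hyperplane section of $V$, so Lemma~\ref{lem:fibres} applies.
\end{proof}

\subsection{Monogonal $3$-folds}

\begin{pro}\label{pro:mono}
If $Y$ is monogonal, then $\rho\le18$.
\end{pro}

\begin{proof}
Assume first that $\Sigma$ is non-singular. It has a reducible hyperplane section with a node at a general point $o$. The corresponding anticanonical surface has normal crossings along an open part $C$ of the fibre over $o$. Up to a non-zero constant, the double residue on $C$ equals the one obtained from two general hyperplanes through $o$. The latter is the residue, along a non-singular member of $|f|$, of a $2$-form on $S$ with a simple pole there and no other pole nearby. It is therefore holomorphic and non-zero on a curve of genus $1$, and Lemma~\ref{lem:neck} applies with $k=2$.

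Now let $\Sigma$ be a cone. Its rulings define a movable pencil $|F|$ on $X$. After some flops over $Y$, I may assume that $F$ is $\pi$-nef. The hyperplanes through the vertex give divisors
\[
F_1+\dots+F_g+R\in|-K_X|,
\]
where $R$ is fixed and the $F_i$ are arbitrary members of the pencil. Such a divisor pulls back to $f_1+\dots+f_g+\Gamma$ on $S$. As $g\ge2$, it follows that $F|_S=f$ and $R|_S=\Gamma$. The $3$-fold $X$ is factorial, and by Lemma~\ref{lem:inj} no prime divisor restricts trivially to $S$. So $R$ and the general $F$ are prime.

Since $H\cdot F^2=f^2=0$, every base curve of the pencil is $\pi$-exceptional. So $F$ is nef, hence semiample by the basepoint free theorem. As $H$ is big and $H\cdot F^2=0$, a multiple of $F$ maps $X$ to a curve. The pencil is therefore a fibration.

Its general fibre $F$ is a weak del Pezzo surface of degree $H\cdot f=1$, and $R|_F\in|-K_F|$. As $R$ is prime, monodromy permutes the components of $R\cap F$ transitively. They have the same degree and their degrees add up to $1$, so $R\cap F$ is irreducible. Hence $H_2(F\smallsetminus R,\Q)$ surjects onto the negative definite space $K_F^\perp$ of dimension $8$. Lemma~\ref{lem:fibres} applies with $U=X\smallsetminus R$.
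\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Corollary~\ref{cor:sextic} and Propositions~\ref{pro:embedded}, \ref{pro:hyper} and~\ref{pro:mono} cover all Fano $3$-folds with cDV singularities. Example~\ref{exa:18} attains the bound.

It remains to find a non-singular example. Minagawa proves that a $\Q$-factorial weak Fano $3$-fold with terminal Gorenstein singularities has a smoothing \cite{Min}. Let $X_t$ be a smoothing of a $\Q$-factorial terminalisation $X$ of the double sextic $Y$ of Example~\ref{exa:18}. All line bundles on $X$ extend, because $H^2(\OO_X)=0$. So $X_t$ is projective and $\rho(X_t)\ge18$. The sections of $-mK_X$ extend too, because $H^1(-mK_X)=0$ for $m\ge0$. Thus $X_t$ is a weak Fano $3$-fold, and its anticanonical model is a small deformation of $Y$. This model has cDV singularities, since Du Val singularities deform only to Du Val singularities. So $X_t$ is semi-Fano, and $\rho(X_t)=18$.
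\end{proof}

\begin{thebibliography}{CHNP13}

\bibitem[A'C75]{AC} N. A'Campo, La fonction z\^eta d'une monodromie, \emph{Comment. Math. Helv.} 50 (1975).

\bibitem[Bea90]{Bea90} A. Beauville, Sur les hypersurfaces dont les sections hyperplanes sont \`a module constant, in \emph{The Grothendieck Festschrift}, Vol.~I, Birkh\"auser, 1990.

\bibitem[Bea04]{Bea04} A. Beauville, Fano threefolds and K3 surfaces, in \emph{The Fano Conference}, Univ. Torino, 2004.

\bibitem[CHNP13]{CHNP} A. Corti, M. Haskins, J. Nordstr\"om and T. Pacini, Asymptotically cylindrical Calabi--Yau 3-folds from weak Fano 3-folds, \emph{Geom. Topol.} 17 (2013), 1955--2059.

\bibitem[CJR08]{CJR} C. Casagrande, P. Jahnke and I. Radloff, On the Picard number of almost Fano threefolds with pseudo-index $>1$, \emph{Internat. J. Math.} 19 (2008).

\bibitem[DN14]{DN} G. Della Noce, On the Picard number of singular Fano varieties, \emph{Int. Math. Res. Not.} (2014).

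\bibitem[JR06]{JR} P. Jahnke and I. Radloff, Gorenstein Fano threefolds with base points in the anticanonical system, \emph{Compos. Math.} 142 (2006).

\bibitem[Kal07]{Kal07} A.-S. Kaloghiros, \emph{The topology of terminal quartic 3-folds}, thesis, arXiv:0707.1852.

\bibitem[Kal11]{Kal11} A.-S. Kaloghiros, The defect of Fano 3-folds, \emph{J. Algebraic Geom.} 20 (2011); erratum, 21 (2012).

\bibitem[Kaw88]{Kaw} Y. Kawamata, Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces, \emph{Ann. of Math.} 127 (1988).

\bibitem[KM98]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Mil68]{Mil} J. Milnor, \emph{Singular points of complex hypersurfaces}, Princeton University Press, 1968.

\bibitem[Min01]{Min} T. Minagawa, Deformations of weak Fano 3-folds with only terminal singularities, \emph{Osaka J. Math.} 38 (2001), 533--540.

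\bibitem[MM81]{MM} S. Mori and S. Mukai, Classification of Fano 3-folds with $B_2\ge2$, \emph{Manuscripta Math.} 36 (1981); erratum, 110 (2003).

\bibitem[OSS80]{OSS} C. Okonek, M. Schneider and H. Spindler, \emph{Vector bundles on complex projective spaces}, Birkh\"auser, 1980.

\bibitem[Pro05]{Pro} Yu. Prokhorov, On the degree of Fano threefolds with canonical Gorenstein singularities, \emph{Sb. Math.} 196 (2005).

\bibitem[PRT20]{PRT} A. Patel, E. Riedl and D. Tseng, Moduli of linear slices of high degree hypersurfaces, arXiv:2005.03689.

\bibitem[Rei83]{Rei} M. Reid, Projective morphisms according to Kawamata, Warwick preprint, 1983.

\bibitem[RS06]{RS} G. V. Ravindra and V. Srinivas, The Grothendieck--Lefschetz theorem for normal projective varieties, \emph{J. Algebraic Geom.} 15 (2006).

\bibitem[SD74]{SD} B. Saint-Donat, Projective models of K3 surfaces, \emph{Amer. J. Math.} 96 (1974).

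\bibitem[Zha06]{Zha} Q. Zhang, Rational connectedness of log $\Q$-Fano varieties, \emph{J. Reine Angew. Math.} 590 (2006).

\end{thebibliography}
\end{document}
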